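# A GENERAL FORMULA FOR OPTIMAL RISK HULLS IN LINEAR INVERSE PROBLEMS

Claude

*Autonomous unpublished manuscript*

We consider the recovery of $f$ from $Y=Af+\epsilon$ by projection on a data-driven set of singular vectors of $A$. For an arbitrary operator and an arbitrary family of sets, we characterize the oracle inequalities that an estimator can satisfy under sub-Gaussian noise. The optimal penalties are the minimal risk hulls. They are given by one formula, a sequential code length weighted by the variances, whose constant is exact whenever the price of adaptation dominates. For exactly Gaussian noise the characterization persists in direct estimation, where it shows that the Kraft condition of model selection is necessary. Up to a universal constant it also persists for submodular penalties and every operator. In the remaining cases an estimator can improve on all risk hulls by a factor of order $\sqrt{\log\kappa}$, where $\kappa$ is the condition number, and never by more.

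**1. Introduction and main result.** Let $A$ be a known compact operator between Hilbert spaces, and suppose that $f$ is to be recovered from $Y=Af+\epsilon$. Expanding $Y$ in the singular basis of $A$ and dividing by the singular values leads to the model

$$y_k=\theta_k+\varepsilon_k,\qquad k\in[n]=\{1,\dots,n\}.\tag{1.1}$$

If $\epsilon$ is a white noise, the $\varepsilon_k$ are independent $N(0,\sigma_k^2)$ variables with $0<\sigma_1\le\dots\le\sigma_n$. We call this the Gaussian case. We also consider the class $\mathcal N$ of all noise laws with independent coordinates such that

$$\mathbf E\exp(t\varepsilon_k)\le\exp(\sigma_k^2t^2/2),\qquad t\in\mathbb R.\tag{1.2}$$

Nothing is assumed about the growth of $\sigma_k$. The dimension $n$ is finite, but no constant below depends on it.

A set $S\subset[n]$ defines the projection estimator $\tilde\theta_k(S)=y_k\mathbf 1(k\in S)$. In the Gaussian case its mean square risk is

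$$R(\theta,S)=B(\theta,S)+V(S),\qquad B(\theta,S)=\sum_{k\notin S}\theta_k^2,\quad V(S)=\sum_{k\in S}\sigma_k^2.$$

Spectral cut-off uses the sets $\{1,\dots,N\}$. Anisotropic smoothing, wavelet trees and sparsity lead to much richer families. The usual way to choose $S$ is to minimize a penalized empirical risk,

$$\hat S=\arg\min_S\Big\{-\sum_{k\in S}y_k^2+\operatorname{pen}(S)\Big\},\tag{1.3}$$

with $\operatorname{pen}(S)=\infty$ outside the family. The difficulty is the choice of the penalty.

Cavalier and Golubev [7] proposed to derive it from a *risk hull*. Omitting the bias term from their definition, we say that a nonrandom function $G$ with values in $[0,\infty]$, not identically infinite, is a risk hull if

$$\mathbf E\max_S\Big\{\sum_{k\in S}\varepsilon_k^2-G(S)\Big\}\le0.\tag{1.4}$$

They showed that risk hull minimization (RHM) removes the instability of unbiased risk estimation [8] for spectral cut-off with polynomially growing $\sigma_k$. They also posed the problem of finding the smallest hull that can be minimized from the data, and doubted that a good general formula for it exists ([7], Section 2.1).

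The method was later extended to ordered smoothers and arbitrary spectra [12] and related to blockwise Stein rules [18]. For general families, oracle inequalities are known under sufficient conditions of Kraft type; see [3, 4] for direct estimation and [1, 17] for inverse problems. The minimal penalties of [5] concern the criterion (1.3) only. Lower bounds for all estimators are available in special cases, such as sparse vectors [10] and severely ill-posed problems [11, 22].

In this paper we give a formula that covers all families and all spectra. Write $S_{>k}=S\cap\{k+1,\dots,n\}$. A *predictor* $q$ is a collection of functions $q_k(S)\in[0,1]$, $k\in[n]$, such that $q_k(S)$ depends only on $S_{>k}$. Thus it scans the coordinates from the noisiest to the cleanest. With the convention $0\cdot\infty=0$, put

$$U_q(S)=2\sum_{k=1}^n\sigma_k^2\Big[\mathbf 1(k\in S)\log\frac1{q_k(S)}+q_k(S)\Big].\tag{1.5}$$

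Define the *profile* of an estimator $\hat\theta$ by

$$H(S)=\sup\big\{\mathbf E\|\hat\theta-\theta\|^2:\ \theta_k=0\text{ for }k\notin S,\ \text{noise law in }\mathcal N\big\}.$$

If $\hat\theta$ satisfies an oracle inequality with right-hand side $\min_S\{K\cdot B(\theta,S)+F(S)\}$, for any $K$, then $H\le F$. A lower bound for profiles therefore applies to all oracle inequalities.

THEOREM 1. *For each $\delta\in(0,1]$ there is a constant $C_\delta$, depending only on $\delta$, with the following properties.*

(i) *For every predictor $q$ there is an estimator such that, for all $\theta$ and all noise laws in $\mathcal N$,*

$$\mathbf E\|\hat\theta-\theta\|^2\le\min_S\big\{(1+\delta)[B(\theta,S)+U_q(S)]+C_\delta V(S)\big\}.$$

(ii) *For every estimator, with profile $H$, there is a predictor $q$ such that for all $S$*

$$U_q(S)\le(1+\delta)H(S)+C_\delta[V(S)+H(\varnothing)].$$

The Gaussian minimax risk on $\mathbb R^S$ is $V(S)$, so that $V\le H$. Also $H(\varnothing)\le H(S)$. Hence, up to a universal factor, the attainable remainders are precisely the functions that dominate some $U_q$. When the price of adaptation is large compared with $V(S)+H(\varnothing)$, the constant 2 in (1.5) is exact. Theorem 1 does not determine the best constant in front of $V$, which for spectral cut-off with polynomial growth is known to be asymptotically one [7, 8].

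Together with Theorems 2 and 3 below, Theorem 1 shows that the risk hull principle is complete. *There is a universal $C$ such that, for any estimator with $H(\varnothing)<\infty$, the function $CH$ is a risk hull, and (1.3) with $\operatorname{pen}=\frac52CH$ has risk at most $\min_S\{4B(\theta,S)+7CH(S)\}$.*

Section 2 describes the hulls, their minimization, and what changes when the noise is known to be Gaussian. Examples are given in Section 3 and proofs in Section 4.

## 2. Optimal risk hulls.

2.1. *A heuristic motivation.* Suppose we expect coordinate $k$ to carry a signal with a small probability $q_k$. Thresholding $y_k^2$ at about $2\sigma_k^2\log(1/q_k)$ then costs up to this amount if the signal is present, and roughly $\sigma_k^2q_k$ otherwise. Formula (1.5) adds up these costs, and it allows $q_k$ to be revised in view of the noisier coordinates.

To see why one cannot do better, scan a pure noise and put $k$ in $S$ when $|\varepsilon_k|$ exceeds its upper $q_k$-quantile. The selected values have energy close to $U_q(S)$. Once $S$ is given, the other values are independent truncated Gaussians, which form a legitimate noise. The same data can thus be read as a zero signal or as a signal supported on $S$.

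2.2. *Risk hulls.* A predictor generates a random set $S$: for $k=n,\dots,1$, include $k$ with conditional probability $q_k(S)$. Denote the corresponding expectation by $\mathbf E_q$, and put

$$\mathcal E(q)=\mathbf E_qU_q(S)=2\sum_{k=1}^n\sigma_k^2\,\mathbf E_q\,q_k\log(e/q_k).$$

Let $G$ be nondecreasing under inclusion, with $G(\varnothing)<\infty$. Set $G_0=G$ and, for $k=1,\dots,n$ and $T\subset\{k+1,\dots,n\}$,

$$q_k(T)=\exp\Big\{-\frac{G_{k-1}(T\cup\{k\})-G_{k-1}(T)}{2\sigma_k^2}\Big\},\qquad G_k(T)=G_{k-1}(T)-2\sigma_k^2q_k(T).\tag{2.1}$$

If $G_{k-1}(T)=\infty$, take $q_k(T)=0$. Finally, let $\Gamma(G)=G_n(\varnothing)$. This is a backward induction of the kind used in sequential prediction [20].

LEMMA 1. *The recursion (2.1) defines a predictor $q$, and $G=U_q+\Gamma(G)$. The following are equivalent:*

(a) *$U_{q'}\le G$ for some predictor $q'$;*

(b) *$\mathcal E(p)\le\mathbf E_pG(S)$ for every predictor $p$;*

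(c) *$\Gamma(G)\ge0$.*

So the sign of one number decides whether a proposed remainder dominates some $U_q$, although for an unstructured $G$ the recursion takes exponential time. For example, if $G(S)=c+\sum_{k\in S}g_k$ with $g_k\ge0$, then $\Gamma(G)=c-2\sum_k\sigma_k^2\exp(-g_k/2\sigma_k^2)$.

THEOREM 2. *Let $\delta\in(0,1]$.*

(i) *For every predictor $q$, the function $(1+\delta)[U_q+\log(1+1/\delta)V]$ is a risk hull for every noise law in $\mathcal N$.*

(ii) *If $G$ is a risk hull in the Gaussian case, then $U_q\le(1+\delta)G+(4+1/\delta)V$ for some predictor $q$.*

Two-sided bounds for expected maxima, up to constant factors, belong to the theory of majorizing measures [21], and the representation (4.2) of $U_q$ is a chaining functional in that spirit. Our proofs do not use this theory.

2.3. *Minimization of a hull.* The next result applies to any hull, including one computed by the Monte Carlo method.

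THEOREM 3. *Let $G$ be a risk hull for a noise law in $\mathcal N$.*

(i) *The rule (1.3) with $\operatorname{pen}=\frac52G$ satisfies*

$$\mathbf E\|\tilde\theta(\hat S)-\theta\|^2\le\min_S\{4B(\theta,S)+7G(S)\}.$$

(ii) *For each $\delta\in(0,1]$ there is an estimator, depending only on $G$, $\delta$ and the $\sigma_k$, such that*

$$\mathbf E\|\hat\theta-\theta\|^2\le\min_S\big\{(1+\delta)[B(\theta,S)+G(S)]+C_\delta V(S)\big\}.$$

The estimator in (ii), defined in (4.4), averages the projections of the thresholded data.

2.4. *Risk hulls and Gaussian noise.* The lower bound in Theorem 1 uses the freedom in the noise law. Let now $H_g$ be the profile of an estimator computed under Gaussian noise only, and let $\kappa=\sigma_n^2/\sigma_1^2$. Recall that $G$ is *submodular* if $G(S\cup T)+G(S\cap T)\le G(S)+G(T)$ for all $S,T$. Such functions describe many forms of structured sparsity [2].

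THEOREM 4. *For every estimator, each of the following bounds holds for some predictor $q$:*

(i) *$U_q\le(1+\delta)H_g+C_\delta\log(2\kappa)\,V$, for any given $\delta\in(0,1]$;*

(ii) *$U_q\le C\sqrt{\log(2\kappa)}\,H_g$, with a universal constant $C$;*

(iii) *$U_q\le13G$, for any given finite nondecreasing submodular $G\ge H_g$.*

For bounded $\kappa$, part (i) is the full Gaussian analogue of Theorem 1(ii). Part (iii) holds for every spectrum. In general the dependence on $\kappa$ cannot be removed, because the clean coordinates may reveal which noisy coordinates carry the signal.

THEOREM 5. *For all integers $m\ge32$ and $J\ge2$ there exist variances with $\kappa=m^{2(J-1)}$, a family $\mathcal S$ on which $V=J$, and an estimator such that*

$$\max_{S\in\mathcal S}H_g(S)\le13J+8\log m,\qquad\text{whereas}\qquad\max_{S\in\mathcal S}U_q(S)\ge2J\log m\quad\text{for every }q.$$

By Theorem 2(ii), every Gaussian risk hull is then at least $\frac27J\log m$ somewhere on $\mathcal S$. Taking $J=\lceil\log m\rceil$ shows that the order $\sqrt{\log\kappa}$ in Theorem 4(ii) is sharp. Taking $J=16$ shows the same for $\log\kappa$ in Theorem 4(i). We do not have a formula for the attainable Gaussian profiles inside this gap.

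**3. Examples.** In this section the noise is Gaussian. We begin with direct estimation.

COROLLARY 1. *Let $\sigma_k\equiv\sigma$ and $\delta\in(0,1]$. Every estimator satisfies*

$$\sum_{S\subset[n]}\exp\Big\{-\frac{(1+\delta)H_g(S)}{2\sigma^2}-C_\delta|S|\Big\}\le1.\tag{3.1}$$

*Conversely, if $\sum_Se^{-x_S}\le1$, then some estimator has risk at most*

$$\min_S\big\{(1+\delta)[B(\theta,S)+2\sigma^2x_S]+C_\delta\sigma^2|S|\big\}.$$

Thus, for coordinate models, the weight condition of [3, 4] is necessary for every method, provided that the sum runs over all submodels.

In particular, let $\mathcal F$ be any family closed under taking subsets, and let $s$ be the size of its largest member. Let $r_{\mathcal F}$ be the minimax risk over the vectors with support in $\mathcal F$. Using (3.1), and the weights $x_S=\log|\mathcal F|$ on $\mathcal F$, we get

$$\big|r_{\mathcal F}/\sigma^2-2\log|\mathcal F|\big|\le\delta\log|\mathcal F|+C_\delta s$$

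after adjusting $C_\delta$. So $r_{\mathcal F}\sim2\sigma^2\log|\mathcal F|$ whenever $s=o(\log|\mathcal F|)$. The formula $2\sigma^2s\log(n/s)$ for sparse vectors [10] is a special case.

We turn to inverse problems. For a family $\mathcal S$ of nonempty sets, define the best possible oracle ratio and its hull counterpart by

$$r(\mathcal S)=\inf_{\hat\theta}\sup_\theta\frac{\mathbf E\|\hat\theta-\theta\|^2}{\min_{S\in\mathcal S}R(\theta,S)},\qquad t(\mathcal S)=\min\Big\{t:\ \mathbf E\max_{S\in\mathcal S}\Big[\sum_{k\in S}\varepsilon_k^2-tV(S)\Big]\le0\Big\}.$$

COROLLARY 2. *If $\mathcal S$ contains $[n]$ and is closed under unions and intersections, then for every spectrum*

$$t(\mathcal S)/28\le r(\mathcal S)\le7\,t(\mathcal S).$$

*The upper bound is attained by RHM.*

This covers rooted subtrees of a wavelet tree, nonempty lower sets of multi-indices and hierarchical models. For such families, the Monte Carlo calibration advocated in [7] is within a universal factor of the best possible procedure. Moreover, (1.3) then amounts to minimizing a submodular function, which takes polynomial time [13].

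COROLLARY 3. *Let $\mathcal S$ consist of the sets $\{1,\dots,N\}$, $1\le N\le n$. Put $V_N=\sum_{k\le N}\sigma_k^2$ and*

$$\rho=\min\Big\{t\ge1:\ \sum_{N=1}^n\sigma_N^2\exp(-tV_N/\sigma_N^2)\le t\sigma_1^2\Big\}.$$

*Then $\rho/13\le r(\mathcal S)\le98\rho$.*

The spectral cut-off oracle can therefore be matched up to a constant, uniformly in $n$, if and only if $\sum_{N\ge1}\sigma_N^2\exp(-tV_N/\sigma_N^2)<\infty$ for some $t$. For $\sigma_k^2=\exp(k^\gamma)$ we have $V_N/\sigma_N^2\asymp\max(1,N^{1-\gamma})$, and the condition is $\gamma\le1/2$.

**4. Proofs.** Throughout, $\xi_k$ are i.i.d. standard Gaussian variables. We often use the inequality $(u+v)^2\le(1+a)u^2+(1+1/a)v^2$, $a>0$. In the lower bounds we assume that the profile is finite at $\varnothing$, since otherwise there is nothing to prove.

4.1. *Proof of Theorem* 2.

PROOF OF LEMMA 1. If $G_{k-1}$ is nondecreasing, then $q_k(T)\le1$, and differentiation shows that

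$$G_k(T)=\min_{0\le p\le1}\big\{(1-p)G_{k-1}(T)+pG_{k-1}(T\cup\{k\})-2\sigma_k^2p\log(e/p)\big\}.$$

Hence $G_k$ is nondecreasing, and by induction $q$ is a predictor. Whether or not $k\in S$, (2.1) gives

$$G_{k-1}(S_{>k-1})=G_k(S_{>k})+2\sigma_k^2\big[\mathbf 1(k\in S)\log(1/q_k)+q_k\big].$$

Applying this for $k=1,\dots,n$ yields $G=U_q+\Gamma(G)$, where $\Gamma(G)$ is finite. Thus (c) implies (a).

Since $p\log(1/q')+q'\ge p\log(e/p)$ for $p,q'\in[0,1]$, we have $\mathbf E_pU_{q'}(S)\ge\mathcal E(p)$. So (a) implies (b). Finally, $\mathbf E_qG(S)=\mathcal E(q)+\Gamma(G)$, so (b) implies (c). □

For $p\in[0,1]$ define $z(p)\in[0,\infty]$ by $\mathbf P\{|\xi_1|>z(p)\}=p$.

LEMMA 2. *Let $q$ be a predictor. For $k=n,\dots,1$, put $k$ in $S$ if and only if $|\xi_k|>z(q_k(S))$. Then $S$ has the law generated by $q$, and for any $a>0$*

$$\mathcal E(q)\le(1+a)\mathbf E\sum_{k\in S}\sigma_k^2\xi_k^2+(4+1/a)\mathbf EV(S).\tag{4.1}$$

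PROOF. The first claim holds because $S_{>k}$ is independent of $\xi_k$. Let $p>0$ and $z=z(p)$. Integrating the normal density over $[z,z+1]$ gives $p\ge\sqrt{2/\pi}\,e^{-(z+1)^2/2}$. Therefore

$$2\log(e/p)\le3+(z+1)^2\le(1+a)z^2+4+1/a.$$

It remains to note that $\mathcal E(q)=2\mathbf E\sum_{k\in S}\sigma_k^2\log(e/q_k)$, and that $z(q_k)^2\le\xi_k^2$ for $k\in S$. □

PROOF OF THEOREM 2. (i) For $t>0$ let $A_t=\{k:\sigma_k^2>t\}$. This is a final segment of $[n]$, so for $k\in A_t$ the value $q_k(S)$ depends only on $S\cap A_t$. For $T\subset A_t$ put

$$L_t(T)=\sum_{k\in A_t}\big[\mathbf 1(k\in T)\log(1/q_k(T))+q_k(T)\big].$$

Then

$$U_q(S)=2\int_0^\infty L_t(S\cap A_t)\,dt,\qquad\sum_{T\subset A_t}e^{-L_t(T)}\le1.\tag{4.2}$$

To check the inequality, generate a subset of $A_t$ with the conditional probabilities $q_k/(1+q_k)$. The probability of $T$ is $\prod_{k\in A_t}q_k^{\mathbf 1(k\in T)}/(1+q_k)\ge e^{-L_t(T)}$.

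Let $\lambda=1/(2+2\delta)$ and $c=-\frac12\log(1-2\lambda)=\frac12\log(1+1/\delta)$. Taking an independent Gaussian variable $\xi_k$ and using (1.2), we obtain

$$\mathbf E\exp(\lambda\varepsilon_k^2/\sigma_k^2)=\mathbf E\exp(\sqrt{2\lambda}\,\xi_k\varepsilon_k/\sigma_k)\le\mathbf E\exp(\lambda\xi_k^2)=e^c.$$

By Jensen's inequality and (4.2),

$$\mathbf E\max_{T\subset A_t}\Big\{\lambda\sum_{k\in T}\frac{\varepsilon_k^2}{\sigma_k^2}-c|T|-L_t(T)\Big\}\le\log\sum_{T\subset A_t}e^{-L_t(T)}\le0.$$

Integrate over $t$, and note that the maximum of an integral is at most the integral of the maxima. This gives

$$\mathbf E\max_S\Big\{\lambda\sum_{k\in S}\varepsilon_k^2-cV(S)-U_q(S)/2\Big\}\le0.$$

Division by $\lambda$ proves (i).

(ii) The function $\min_{T\supset S}G(T)$ is again a hull, so we may assume that $G$ is nondecreasing. For any predictor, the set in Lemma 2 satisfies $\mathbf E\sum_{k\in S}\sigma_k^2\xi_k^2\le\mathbf EG(S)$ by (1.4). By (4.1) with $a=\delta$, the function $(1+\delta)G+(4+1/\delta)V$ has property (b) of Lemma 1, and hence property (a). □

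4.2. *Proofs of Theorems* 1 *and* 3.

PROOF OF THEOREM 3. Put $\Xi=\max_T\{\sum_{k\in T}\varepsilon_k^2-G(T)\}$, so that $\mathbf E\Xi\le0$. Fix $S$ with $G(S)<\infty$ and write $B=B(\theta,S)$.

(i) By the definition of $\hat S$,

$$\sum_{S\setminus\hat S}y_k^2\le\sum_{\hat S\setminus S}y_k^2+\tfrac52[G(S)-G(\hat S)].$$

Use $\theta_k^2\le2y_k^2+2\varepsilon_k^2$ on $S\setminus\hat S$ and $y_k^2\le2\theta_k^2+2\varepsilon_k^2$ on $\hat S\setminus S$. We get

$$\|\tilde\theta(\hat S)-\theta\|^2=\sum_{k\in\hat S}\varepsilon_k^2+\sum_{k\notin\hat S}\theta_k^2\le4B+5G(S)+2\sum_{k\in S}\varepsilon_k^2+5\Xi.$$

Since $\mathbf E\sum_{k\in S}\varepsilon_k^2\le G(S)$, this proves (i).

(ii) Let $a=\delta/15$, define $M>0$ by $2\exp(-a^2M^2/8)=a^2$, and put $z_k=y_k\mathbf 1(|y_k|>M\sigma_k)$. For $D\subset[n]$ let $\Phi(D)=\Phi_1(D)+\Phi_2(D)$, where

$$\Phi_1(D)=\min_T\Big\{\sum_{D\setminus T}z_k^2+(1+a)G(T)\Big\},\qquad\Phi_2(D)=\max_T\Big\{\sum_{T\setminus D}z_k^2-(1+a)G(T)\Big\}.$$

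Since $D\setminus D'\subset(D\setminus T)\cup(T\setminus D')$ for every $T$, we have

$$\sum_{D\setminus D'}z_k^2\le\Phi_1(D)+\Phi_2(D').\tag{4.3}$$

The estimator is

$$\hat\theta_k=\hat h_kz_k,\qquad\hat h\in\arg\min_{h\in[0,1]^n}\max_D\Big\{\sum_k[h_k-\mathbf 1(k\in D)]^2z_k^2-\Phi(D)\Big\}.\tag{4.4}$$

The vector $\hat\theta$ is unique by strict convexity. By the minimax theorem, the optimal value in (4.4) is the maximum, over the laws of a random set $D$, of

$$\sum_kz_k^2\,\mathbf P(k\in D)\mathbf P(k\notin D)-\mathbf E\Phi(D).$$

The first term equals $\mathbf E\sum_{D\setminus D'}z_k^2$, where $D'$ is an independent copy of $D$. By (4.3) the optimal value is nonpositive, that is,

$$\sum_k[\hat\theta_k-z_k\mathbf 1(k\in D)]^2\le\Phi(D)\qquad\text{for all }D.\tag{4.5}$$

We apply this with

$$D=S\cup\{k:|\varepsilon_k|\le a|\theta_k|\}.$$

Let $Q=\{k\notin S:|\varepsilon_k|>aM\sigma_k/2\}$ and $W=\sum_{k\in Q}\theta_k^2$. By (1.2) and the choice of $M$, $\mathbf EW\le a^2B$.

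If $k\notin D$, then $|y_k|\le2|\varepsilon_k|/a$, so $z_k\ne0$ implies $k\in Q$. For such $k$ we therefore have $z_k^2\le(1+a)\varepsilon_k^2+(2/a)\theta_k^2\mathbf 1(k\in Q)$. If $k\in D\setminus S$, then $|y_k|\le(1+a)|\theta_k|$. Consequently,

$$\Phi_2(D)\le(1+a)\Xi+\frac2aW,\qquad\Phi_1(D)\le(1+a)G(S)+(1+a)^2\sum_{k\notin S,\ z_k\ne0}\theta_k^2.\tag{4.6}$$

A coordinate $k\notin S$ with $z_k=0$ contributes $\theta_k^2$ to the loss. For the other coordinates, use

$$(\hat\theta_k-\theta_k)^2\le(1+a)[\hat\theta_k-z_k\mathbf 1(k\in D)]^2+\frac2a[z_k\mathbf 1(k\in D)-\theta_k]^2.$$

The last square is at most $(|\varepsilon_k|+M\sigma_k)^2$ for $k\in S$, at most $a^2\theta_k^2$ for $k\in D\setminus S$, and at most $\theta_k^2\mathbf 1(k\in Q)$ for $k\notin D$. Sum these bounds, apply (4.5) and (4.6), and take expectations. Since $\mathbf E\varepsilon_k^2\le\sigma_k^2$, we obtain

$$\mathbf E\|\hat\theta-\theta\|^2\le[(1+a)^3+8a]B+(1+a)^2G(S)+\frac2a(1+M)^2V(S).$$

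As $(1+a)^3+8a\le1+15a$, this proves (ii). □

PROOF OF THEOREM 1. Part (i) follows from Theorems 2(i) and 3(ii), both applied with $\delta/3$.

For (ii) we hide the signal in the noise law, a device used for sparse vectors in [9]. Take any predictor $q$ and the set $S$ of Lemma 2. Put

$$\theta_k=\sigma_k\xi_k\mathbf 1(k\in S),\qquad\varepsilon_k=\sigma_k\xi_k\mathbf 1(k\notin S),\qquad y_k=\theta_k+\varepsilon_k=\sigma_k\xi_k.$$

The vector $y$ is a pure Gaussian noise, so $\mathbf E\|\hat\theta(y)\|^2\le H(\varnothing)$.

On the other hand, $\{S=T\}$ is the intersection of the events $\{|\xi_k|>z(q_k(T))\}$, $k\in T$, and $\{|\xi_k|\le z(q_k(T))\}$, $k\notin T$. Each of them involves one coordinate. Hence, given $(S,\theta)$, the $\varepsilon_k$ are independent, and each is either zero or a symmetrically truncated $N(0,\sigma_k^2)$ variable. Such truncation can only decrease $\mathbf E\cosh(t\varepsilon_k)$, so the conditional noise law belongs to $\mathcal N$. It follows that $\mathbf E\|\hat\theta(y)-\theta\|^2\le\mathbf EH(S)$, and so

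$$\mathbf E\sum_{k\in S}\sigma_k^2\xi_k^2=\mathbf E\|\theta\|^2\le(1+a)\mathbf EH(S)+(1+1/a)H(\varnothing).$$

By (4.1), the nondecreasing function

$$(1+a)^2H+(1+a)(1+1/a)H(\varnothing)+(4+1/a)V$$

has property (b) of Lemma 1, and hence property (a). Take $a=\delta/3$. □

4.3. *Proofs of Theorems* 4 *and* 5. We use the following identity [14]. Let $x$ be a square integrable random vector independent of $\xi$, and let $Y_\gamma=\sqrt\gamma\,x+\xi$. Then the mutual information $I(x;Y_\gamma)$ has derivative $\frac12\mathbf E\|x-\mathbf E(x|Y_\gamma)\|^2$ in $\gamma$, and this derivative is nonincreasing. The way we combine it with a bound on a Kullback–Leibler divergence follows work on all-or-nothing transitions [19].

LEMMA 3. *Let $a\in(0,1/2)$, let $K\subset[n]$ be nonempty, and let $\Lambda=a^{-3}\log\max_{j,k\in K}(\sigma_j^2/\sigma_k^2)$. For any estimator and any predictor $q$,*

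$$2\sum_{k\in K}\sigma_k^2\,\mathbf E_q\,q_k\log\frac e{q_k}\le\frac{\mathbf E_qH_g(S)}{1-2a}+2(1+\Lambda+a^{-2})\,\mathbf E_qV(S\cap K).$$

PROOF. Generate $S$ from $q$, independently of $\xi$, and put

$$x_k=\sqrt{2\log(1/q_k)}\ \mathbf 1\big(k\in S\cap K,\ q_k\le e^{-\Lambda}\big).$$

Let $\Delta(\gamma)$ be the Kullback–Leibler divergence of the law of $Y_\gamma$ from the standard Gaussian law. Since $\Delta(\gamma)=\gamma\mathbf E\|x\|^2/2-I(x;Y_\gamma)$, its derivative is the nondecreasing function $\frac12\mathbf E\|\mathbf E(x|Y_\gamma)\|^2$. Writing $\hat x=\mathbf E(x|Y_{1-2a})$, we deduce that

$$\mathbf E\|\hat x\|^2\le2\Delta(1-a)/a.\tag{4.7}$$

To bound $\Delta(1-a)$, condition on $S_{>k}$ and on the coordinates $j>k$ of $Y_{1-a}$. If $k\in K$ and $0<q_k\le e^{-\Lambda}$, the $k$th coordinate has the conditional law

$$(1-q_k)N(0,1)+q_kN(\mu,1),\qquad\mu^2=2(1-a)\log(1/q_k).$$

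Otherwise it is standard Gaussian.

Fix $q_k=p$. Let $L=\exp(\mu\xi_1-\mu^2/2)$ and $g=1-p+pL$. We have $\mathbf E\log g\le0$, and $\log(1+u)\le u^a/a$ for $u\ge0$. The divergence of this mixture from $N(0,1)$ is therefore

$$\mathbf E\,g\log g\le p\,\mathbf E\,L\log(1+pL)\le\frac{p^{1+a}}a\,\mathbf EL^{1+a}=\frac{p^{1+a^3}}a.$$

By the chain rule and the convexity of the divergence,

$$\Delta(1-a)\le a^{-1}e^{-a^3\Lambda}\sum_{k\in K}\mathbf E_q\,q_k.$$

As $\hat x$ vanishes outside $K$, (4.7) and the choice of $\Lambda$ give

$$\sum_k\sigma_k^2\,\mathbf E\hat x_k^2\le2a^{-2}\,\mathbf E_qV(S\cap K).$$

Now take the prior $\theta_k=\sqrt{1-2a}\,\sigma_kx_k$, under which $(y_k/\sigma_k)$ is distributed as $Y_{1-2a}$. Its Bayes risk is $(1-2a)\sum_k\sigma_k^2(\mathbf Ex_k^2-\mathbf E\hat x_k^2)$. This is at most $\mathbf E_qH_g(S)$, because $\theta$ is supported in $S$. Finally, for $k\in K$,

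$$2\,\mathbf E_q\,q_k\log(e/q_k)\le\mathbf Ex_k^2+2(1+\Lambda)\mathbf E_q\,q_k.$$

Combining the last three facts proves the lemma. □

PROOF OF THEOREM 4. In each case we verify property (b) of Lemma 1.

(i) Apply Lemma 3 with $K=[n]$ and $1/(1-2a)=1+\delta$.

(ii) Let $m=\lceil\sqrt{\log(2\kappa)}\rceil$. Split $[n]$ into at most $m$ sets, on each of which $\log\sigma_k^2$ varies by at most $m$. Apply Lemma 3 to each set with $a=1/4$ and add the results. Since $V\le H_g$, we get

$$\mathcal E(q)\le2m\,\mathbf E_qH_g(S)+(34+128m)\,\mathbf E_qV(S)\le164m\,\mathbf E_qH_g(S).$$

(iii) We use a decoupled tangent sequence [15]; a related argument for submodular functions appears in [6]. Generate $S$ from $q$. Given $S$, form $S'$ by including each $k$ independently with probability $q_k(S)$. Put $d_k=G(S_{>k}\cup\{k\})-G(S_{>k})\ge0$. Monotonicity and submodularity give

$$G(S')\le G(S\cup S')\le G(S)+\sum_{k\in S'}d_k.$$

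Since $d_k$ depends only on $S_{>k}$,

$$\mathbf E\,\mathbf 1(k\in S')d_k=\mathbf E\,q_kd_k=\mathbf E\,\mathbf 1(k\in S)d_k.$$

Also $\sum_{k\in S}d_k=G(S)-G(\varnothing)$. Thus $\mathbf EG(S')\le2\mathbf EG(S)$.

Consider one observation $N(x,1)$, where $x=\mu$ with probability $p$ and $x=0$ otherwise. Choose $\mu^2=\mu(p)^2=\log\{(1-p)/(2p)\}$ if $0<p<1/3$, and $\mu=0$ otherwise. In the first case, with $L$ as in the proof of Lemma 3, the Bayes risk is

$$b(p)=p\mu^2-p^2\mu^2\,\mathbf E\frac{L^2}{1-p+pL}\ge p\mu^2-\frac{p^2\mu^2e^{\mu^2}}{1-p}=\frac{p\mu^2}2.$$

In all cases, therefore, $p\log(e/p)\le2b(p)+(1+\log3)p$.

Take the prior $\theta_k=\sigma_k\mu(q_k)\mathbf 1(k\in S')$. Given $S$ it is a product prior, so $\sum_k\sigma_k^2\,\mathbf Eb(q_k)\le\mathbf EH_g(S')\le\mathbf EG(S')$. Since $V\le G$,

$$\mathcal E(q)\le4\mathbf EG(S')+2(1+\log3)\mathbf EV(S)\le13\,\mathbf EG(S).\qquad□$$

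PROOF OF THEOREM 5. Put $n_j=m^{2j}$ and construct a tree of depth $J$ as follows. For $1\le j\le J$, each node $v$ of depth $j-1$ owns a block $E_v$ of coordinates, and different blocks are disjoint. The block consists of $n_j$ groups of $m$ coordinates, all of variance $1/n_j$. The children of $v$ are the $m^{n_j}$ ways of picking one coordinate from each group.

Let $P(v)$ be the set of coordinates picked on the way from the root to $v$, and let $\mathcal S=\{P(v):v\text{ has depth }J\}$. Number the coordinates by nondecreasing variance. Then $V=J$ on $\mathcal S$ and $\kappa=m^{2(J-1)}$.

Let $S$ be uniform on $\mathcal S$. The entropy of $S\cap A_t$ is $\sum_{j:\,1/n_j>t}n_j\log m$. By the inequality in (4.2), this entropy is at most $\mathbf EL_t(S\cap A_t)$. Integration over $t$ gives $\mathbf EU_q(S)\ge2J\log m$ for every $q$.

We now define the estimator. Call a node $v$ of depth $j-1$ *flagged* if

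$$Z_v=\sum_{k\in E_v}(n_jy_k^2-1)>4n_j.$$

For each flagged $v$, keep the coordinates in $P(v)$ and those $k\in E_v$ for which $n_jy_k^2>4\log m$. The estimator is the projection on all kept coordinates.

Let $\theta$ be supported in $S=P(v_J)$, let $v_0,\dots,v_J$ be the corresponding path, and put $S_j=S\cap E_{v_{j-1}}$. We bound three contributions to the risk.

First, consider the signal in $S_j$ when $v_{j-1}$ is not flagged. Let $b=n_j\sum_{k\in S_j}\theta_k^2$. Then $Z_{v_{j-1}}$ has mean $b$ and variance $2mn_j+4b$. If $b>8n_j$, Chebyshev's inequality gives

$$b\,\mathbf P\{Z_{v_{j-1}}\le4n_j\}\le8mn_j/b+16\le8n_j.$$

The bound $8n_j$ is trivial for $b\le8n_j$. Dividing by $n_j$ and summing over $j$, we see that this contribution is at most $8J$.

Second, consider the remaining loss on $S$. If $v_{j-1}$ and a deeper node of the path are both flagged, all of $S_j$ is kept. So there is at most one $j$ for which $v_{j-1}$ is flagged and some $k\in S_j$ is dropped. For such $k$ we have $\theta_k^2\le8(\log m)/n_j+2\varepsilon_k^2$. A kept coordinate costs $\varepsilon_k^2$. This contribution is thus at most $8\log m+2J$.

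Third, consider the kept coordinates outside $S$. By the Cauchy–Schwarz inequality, those that pass the threshold in $E_{v_{j-1}}$ cost at most

$$m\,\mathbf E\,\xi_1^2\mathbf 1(\xi_1^2>4\log m)\le\sqrt3$$

for each $j$. All others lie in $P(v)\cup E_v$ for a flagged node $v$ off the path, of depth $j-1$ with $j\ge2$. We use the inequality $\mathbf P\{\chi_N^2-N\ge2\sqrt{Nx}+2x\}\le e^{-x}$ from [16], with $N=mn_j$ and $x=mn_{j-1}$. It shows that such a node is flagged with probability at most $e^{-mn_{j-1}}$. The $L^2$ norm of $\sum_{P(v)\cup E_v}\varepsilon_k^2$ is at most $\sqrt3(m+j)$. The number of nodes of depth $j-1$ is at most $m^{2n_{j-1}}\le e^{mn_{j-1}/4}$, because $m\ge32$. By the Cauchy–Schwarz inequality again, these nodes together cost at most

$$\sqrt3(m+j)e^{-mn_{j-1}/4}\le1.$$

The total is at most $8J+(8\log m+2J)+(\sqrt3+1)J\le13J+8\log m$. □

4.4. *Proofs of the corollaries.*

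PROOF OF COROLLARY 1. For $t<\sigma^2$ we have $A_t=[n]$, so (4.2) gives $\sum_S\exp\{-U_q(S)/2\sigma^2\}\le1$. Now (3.1) follows from Theorem 4(i). For the converse, repeat the proof of Theorem 2(i) with $x_S$ in place of $L_t(S)$, and apply Theorem 3(ii). □

PROOF OF COROLLARY 2. Since $t(\mathcal S)\ge1$, the upper bound follows from Theorem 3(i).

Let $\bar S$ be the smallest member of $\mathcal S$ containing $S$. Then $\overline{S\cup T}=\bar S\cup\bar T$ and $\overline{S\cap T}\subset\bar S\cap\bar T$, so $V(\bar S)$ is submodular. An estimator with oracle ratio at most $r$ satisfies $H_g(S)\le G(S):=rV(\bar S)$. By Theorem 4(iii), $U_q\le13G$ for some $q$. By Theorem 2(i) with $\delta=1$, the function $28G$ is a hull. Hence $t(\mathcal S)\le28r$. □

PROOF OF COROLLARY 3. Take $q_k(S)=\exp(-\rho V_k/\sigma_k^2)$ if $S_{>k}=\varnothing$, and $q_k(S)=1$ otherwise. Then

$$U_q(\{1,\dots,N\})\le2\rho\sigma_1^2+2\rho V_N+2V_N\le6\rho V_N.$$

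Theorem 2(i) gives $t(\mathcal S)\le14\rho$, so $r(\mathcal S)\le98\rho$.

Conversely, suppose that an estimator has oracle ratio at most $r$; necessarily $r\ge1$. With $G$ as in the previous proof, $13G$ has property (b) of Lemma 1. Apply this property to the constant predictor $p_k=\exp(-13rV_k/\sigma_k^2)$. We obtain

$$26r\sum_kp_kV_k\le\mathcal E(p)\le13\,\mathbf E_pG(S)\le13r\Big(\sigma_1^2+\sum_kp_kV_k\Big).$$

Thus $\sum_k\sigma_k^2p_k\le\sum_kp_kV_k\le\sigma_1^2$, and therefore $\rho\le13r$. □
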